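\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx,float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\bias}{\operatorname{bias}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\cY}{\mathcal{Y}}

\title{Sharp Tails for Reed--Muller Weights via Subgaussian Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weight distribution of a Reed--Muller code is the distribution of the bias of a random polynomial $P:\F^n\to\F$ of degree at most $d$. The typical bias is about $2^{-n/2}$, while the tail bound of Ben-Eliezer, Hod, and Lovett begins at $2^{-cn/d}$. We determine the tail at every scale: for each fixed $d\ge3$ and all $2\le K\le2^{n/2}$,
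\[
 \Pp\bigl\{|\bias(P)|\ge K2^{-n/2}\bigr\}
 =\exp\left(-\Theta\left(n^{d-1}\ln\left(1+\frac{K^2}{n^{d-1}}\right)\right)\right).
\]
The upper bound extends to any source of min-entropy $k$, with $k$ in place of $n$. As consequences, random polynomials of constant degree extract from small families of sources with the error bound of a random function, and a random cubic phase state has stabilizer fidelity $2^{-n+\Theta(\sqrt n)}$. The proof shows that the bias has subgaussian moments up to order $\Omega(n^{d-1})$.
\end{abstract}

\section{Introduction}

The Reed--Muller code $\RM(d,n)$ consists of the evaluation tables of the polynomials $P:\F^n\to\F$ of degree at most $d$. The \emph{bias} of such a polynomial is
\[
 \bias(P)=2^{-n}\sum_{x\in\F^n}(-1)^{P(x)},
\]
and its table has Hamming weight $2^{n-1}(1-\bias(P))$. Estimating the weight distribution of the code therefore amounts to estimating the tail of $\bias(P)$ for a uniformly random $P$. Such estimates are used to analyze decoding, to prove correlation bounds, and to construct randomness extractors; see the survey~\cite{ASY}.

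For $d=2$, the distribution has been known exactly since 1970~\cite{SB}. For $d\ge3$, estimating it is a long-standing problem. Kaufman, Lovett, and Porat~\cite{KLP} obtained asymptotically tight bounds for constant degree and constant bias. Ben-Eliezer, Hod, and Lovett~\cite{BHL} reached exponentially small bias, proving that
\begin{equation}\label{eq:bhl}
 \Pp\bigl\{|\bias(P)|>2^{-cn/d}\bigr\}\le2^{-c\binom n{\le d}}
\end{equation}
for a constant $c>0$. However, the standard deviation of the bias is $2^{-n/2}$, which is exponentially smaller than the threshold in \eqref{eq:bhl}. For every fixed degree, we close this gap and determine the logarithm of the tail up to a constant factor. Write
\[
 \Lambda_d(n,K)=n^{d-1}\ln\left(1+\frac{K^2}{n^{d-1}}\right).
\]

\begin{theorem}[Reed--Muller weight tails]\label{thm:main}
For every $d\ge3$ there are constants $0<c<C$ with the following property. If $P$ is uniform in $\RM(d,n)$ and $2\le K\le2^{n/2}$, then
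\[
 e^{-C\Lambda_d(n,K)}
 \le\Pp\bigl\{|\bias(P)|\ge K2^{-n/2}\bigr\}
 \le e^{-c\Lambda_d(n,K)}.
\]
\end{theorem}

For $K^2\le n^{d-1}$, the tail is $e^{-\Theta(K^2)}$, as it is for a uniformly random function. For larger $K$, it has the order of the probability that $P$ ignores about $\log(K^2/n^{d-1})$ of its variables, on the logarithmic scale. In particular, for fixed $d$ and any fixed $\eta>0$, the bias exceeds $2^{-(1/2-\eta)n}$ with probability $2^{-\Omega(n^d)}$. The assumption $d\ge3$ is necessary, since the tail for quadratics is $2^{-\Theta(\log^2K)}$~\cite{SB}.

The upper bound does not need a uniform input. A random variable $X$ on $\F^n$ has \emph{min-entropy} at least $k$ if it takes each value with probability at most $2^{-k}$. We take $k$ to be a positive integer.

\begin{theorem}[Arbitrary sources]\label{thm:sources}
For every $d\ge3$ there is $c>0$ with the following property. Let $X$ be a source on $\F^n$ of min-entropy at least $k$, and let $f:\F^n\to\mathbb C$ satisfy $|f|\le1$. If $P$ is uniform in $\RM(d,n)$ and $K\ge2$, then
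\[
 \Pp\Bigl\{\bigl|\E_Xf(X)(-1)^{P(X)}\bigr|\ge K2^{-k/2}\Bigr\}\le e^{-c\Lambda_d(k,K)}.
\]
\end{theorem}

We give three applications. In each, $d\ge3$ is fixed and the implied constants depend only on $d$. The first concerns extractors for small families of sources. Here the best previous error bound for random polynomials was $2^{-ck/d}$, due to Alrabiah, Goodman, Mosheiff, and Ribeiro~\cite{AGMR}.

\begin{corollary}[Small families]\label{cor:family}
Fix $M$ sources on $\F^n$, each of min-entropy at least $k$. Let $0<\delta<1$ and $L=1+\ln(M/\delta)$. Let $P_1,\dots,P_m$ be independent and uniform in $\RM(d,n)$. With probability at least $1-\delta$, for each of the sources $X$, the statistical distance of $(P_1(X),\dots,P_m(X))$ from uniform is at most
\[
 O\Bigl(\sqrt{\min\{L,k^{d-1}\}}\Bigr)\cdot2^{(m-k)/2+O(L/k^{d-1})}.
\]
\end{corollary}

For $m=1$ and $L\le k^{d-1}$, the error is $O(\sqrt{L/2^k})$. This is the bound that Hoeffding's inequality gives for a uniformly random function. For $L=o(k^d)$, the error still has the optimal form $2^{-k/2+o(k)}$. In the case of affine sources, no polynomial of the same degree does substantially better than a random one.

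\begin{corollary}[Affine sources]\label{cor:affine}
For $1\le k\le n/2$, let $\varepsilon_k(P)$ be the largest absolute bias of $P$ on a $k$-dimensional affine subspace. A uniform $P\in\RM(d,n)$ satisfies
\[
 \varepsilon_k(P)\le2^{-k/2+O(n/k^{d-2}+\log(2k))}
\]
with probability at least $1-2^{-n}$. Every $P\in\RM(d,n)$ satisfies
\[
 \varepsilon_k(P)\ge\tfrac12\cdot2^{-k/2+\Omega(\min\{k,\,n/k^{d-2}\})}.
\]
\end{corollary}

The \emph{stabilizer fidelity} of an $n$-qubit state is its largest squared overlap with a stabilizer state. Its negative logarithm is the min-relative entropy of magic, which is at most $n$. Liu and Winter~\cite{LW} initiated the study of this quantity for the phase states $|\psi_P\rangle=2^{-n/2}\sum_x(-1)^{P(x)}|x\rangle$.

\begin{corollary}[Phase states]\label{cor:magic}
Let $n$ be large and let $P$ be uniform in $\RM(d,n)$. With probability at least $1-2^{-n}$, the stabilizer fidelity of $|\psi_P\rangle$ is $2^{-n+\Theta(n^{1/(d-1)})}$. The lower bound on the fidelity holds for every $P\in\RM(d,n)$.
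\end{corollary}

Monomials of degree at most two act as Clifford gates and do not change the fidelity. A random $3$-uniform hypergraph state thus has min-relative entropy of magic $n-\Theta(\sqrt n)$.

\paragraph{Technical overview.}
Up to normalization, the $p$th moment of the bias counts the $p\times n$ binary matrices whose rows sum every polynomial of degree at most $d$ to zero. Matrices whose rows are equal in pairs contribute the Gaussian term. We show that the total has the same order, up to a factor $C^p$, for $p$ as large as a constant times $n^{d-1}$.

Apart from a negligible number of exceptions, each such matrix has all its columns in one of a few linear codes of rate at most about $1/2$. These codes are of two kinds. In the first kind, many rows are sums of two independent vectors. This raises the rank of the constraints, and few matrices survive. In the second kind, many rows come in pairs whose differences have a short description. These matrices are not negligible. We express their number through derivatives of $P$ and bound it by a smaller power of the moment that we are estimating.

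\paragraph{Further related work.}
Kasami and Tokura~\cite{KT} described the codewords of weight below twice the minimum distance. The bounds of~\cite{KLP} were sharpened for large degrees by Abbe, Shpilka, and Wigderson~\cite{ASW} and by Sberlo and Shpilka~\cite{SS}. The latter paper treats bias $2^{-\ell}$ for $\ell=o(n)$, and remarks that its method reaches some $\ell=\Omega(n)$. Beame, Oveis Gharan, and Yang~\cite{BOY} extended \eqref{eq:bhl} to odd prime fields. The values of $P$ are $(2^{d+1}-1)$-wise independent, which gives a tail bound at the scale $2^{-n/2}$, but one that decays only polynomially in $K$. Table~\ref{tab:prior} compares the ranges.

\begin{table}[H]
\centering
\caption{Bounds on the bias of a random polynomial of degree $d$.}
\label{tab:prior}
\small
\begin{tabularx}{\textwidth}{@{}lll>{\raggedright\arraybackslash}X@{}}
\toprule
Result & Input & Bias threshold & Scope\\
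\midrule
Kaufman--Lovett--Porat~\cite{KLP} & uniform & constant & Tight counts for fixed $d$.\\
Ben-Eliezer--Hod--Lovett~\cite{BHL} & uniform & $2^{-cn/d}$ & Allows $d=\Theta(n)$.\\
Sberlo--Shpilka~\cite{SS} & uniform & $2^{-o(n)}$ & Allows $d$ close to $n/2$.\\
Alrabiah et al.~\cite{AGMR} & min-entropy $k$ & $2^{-ck/d}$ & Allows $d=\Theta(k)$.\\
\textbf{This paper} & min-entropy $k$ & $K2^{-k/2}$, all $K\ge2$ & Fixed $d\ge3$; matching lower bound for uniform inputs.\\
\bottomrule
\end{tabularx}
\end{table}

Our constants depend on $d$, so we do not improve the known bounds for growing degree. At constant bias, the counts in~\cite{KLP} are finer than Theorem~\ref{thm:main}.

Cohen and Tal~\cite{CT} showed that the entropy threshold for affine extractors of fixed degree $d$ is $\Theta(n^{1/(d-1)})$. Corollary~\ref{cor:affine} describes the error above that threshold, and its lower bound adapts their construction. Extraction from small families was also studied by Golovnev et al.~\cite{GGHNY}. Chen, Yan, and Zhou~\cite{CYZ} showed that random hypergraph states have nearly maximal magic in a different measure, the stabilizer R\'enyi entropy.

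Several of our tools come from earlier work. The moment expansion, and its use together with the rank bound of Wei~\cite{Wei} and Keevash and Sudakov~\cite{KS}, follow~\cite{BHL}. Comparing a general source to a uniform one through a linear hash is an idea of~\cite{AGMR}. We apply it piece by piece in order to lose only a constant factor. The covering step is in the spirit of the container method~\cite{KW}, and the replication step is in the spirit of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST}. We also use a weak form of the bound of Bhrushundi et al.~\cite{BHHKK} on rank-one tensors in a subspace.

\section{Preliminaries}

\subsection{Notation}

We write $[p]=\{1,\dots,p\}$, and $\log$ has base two. The degree $d\ge3$ is fixed throughout. Constants depend only on $d$, and ``$n$ is large'' means that $n$ exceeds such a constant. Unless stated otherwise, $P$ is uniform in $\RM(d,n)$. For a function $Z$ of $P$, we put $\|Z\|_p=(\E|Z|^p)^{1/p}$.

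A \emph{code} is a linear subspace $Y\subseteq\F^p$, and $Y^\perp$ is its dual. We say that $Y$ \emph{carries} a matrix with $p$ rows if every column of the matrix belongs to $Y$.

\subsection{Null matrices}

For $x\in\F^m$, let $\nu_r(x)$ be the vector of values at $x$ of all multilinear monomials of degree at most $r$, including the constant monomial. For a matrix $Z$ with rows $z_1,\dots,z_p\in\F^m$, define
\[
 U_r(Z)=\{(Q(z_1),\dots,Q(z_p)):\deg Q\le r\},
 \qquad
 \rk_r(Z)=\dim U_r(Z).
\]
Equivalently, $\rk_r(Z)$ is the dimension of the span of $\nu_r(z_1),\dots,\nu_r(z_p)$.

A matrix with rows $x_1,\dots,x_p\in\F^n$ is \emph{$D$-null} if $\sum_i\nu_D(x_i)=0$. Let $N_D(n,p)$ be the number of such matrices. Multiplying a polynomial by one variable raises its degree by at most one. Hence, if $Z$ consists of some of the columns of a $D$-null matrix, then
\begin{equation}\label{eq:orth}
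 \text{every column of that matrix lies in }U_{D-1}(Z)^\perp.
\end{equation}

The expectation of $\prod_i(-1)^{P(x_i)}$ is one if the matrix is $d$-null, and is zero otherwise. Therefore
\begin{equation}\label{eq:moment}
 \E S^p=N_d(n,p),\qquad\text{where }S=\sum_x(-1)^{P(x)}=2^n\bias(P).
\end{equation}
The same identity holds in every degree. We denote the bias of the derivative of $P$ in direction $v$ by
\[
 a(v)=2^{-n}\sum_x(-1)^{P(x)+P(x+v)}.
\]

The following is a weak form of the rank bound in~\cite{Wei,KS}. Appendix~\ref{app:span} gives a short proof.

\begin{lemma}[Points in a span]\label{lem:span}
Let $r,p\ge1$ and put $\sigma_r(p)=r(2p)^{1/r}+1$. If $W$ is a subspace of dimension at most $p$, then at most $2^{\sigma_r(p)}$ points $x\in\F^m$ satisfy $\nu_r(x)\in W$.
\end{lemma}

We will repeatedly use that $\sigma_r(p)$ is an arbitrarily small multiple of $n$ when $n$ is large and $p$ is at most a sufficiently small multiple of $n^r$.

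\section{Proof overview}

\subsection{Subgaussian moments}

Most of the paper is devoted to the following estimate.

\begin{proposition}[Uniform source]\label{prop:uniform}
There are $C_0\ge1$ and $0<c_0\le1$ such that, for all $n\ge1$ and $1\le p\le c_0n^{d-1}$,
\[
 \|S\|_p\le C_0\sqrt p\,2^{n/2}.
\]
\end{proposition}

\paragraph{Two opposing counts.}
Divide the columns of a $d$-null matrix into a constant number of blocks, and consider $\rk_{d-1}$ on each block. If a block has low rank, Lemma~\ref{lem:span} leaves few choices for the rows outside a basis. If it has high rank, \eqref{eq:orth} leaves few choices for every column. The two counts balance at rank $p/2$. This already gives $\|S\|_p\le2^{(1/2+\eta)n}$ for any fixed $\eta>0$, provided that $p/n^{d-1}$ is small enough. Removing the factor $2^{\eta n}$ requires an analysis of the codes $U_{d-1}(Z)^\perp$.

\paragraph{Split codes.}
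Fix such a code, of dimension $\rho$, and choose the columns from it at random. Then $\rho$ rows are independent and uniform, and the other rows are linear combinations of them. Suppose that $\Omega(p)$ of the other rows have the form $u_j+w_j$, where the $u_j$ and $w_j$ are all independent and come from two disjoint groups of basis rows. Since $d-1\ge2$, the vector $\nu_{d-1}(u_j+w_j)$ contains products of coordinates of $u_j$ and $w_j$. These products raise the rank of the first half of the matrix to $\rho+\Omega(p)$. By \eqref{eq:orth}, the count then falls below $2^{np/2}$ by a factor $2^{\Omega(np)}$, which pays for the choice of the code.

\paragraph{Paired codes.}
If no such decomposition exists, there are $p/5$ disjoint pairs of rows whose differences range over a small set. Summing over a pair with difference $v$ produces the factor $2^na(v)$. Derivatives in linearly independent directions are unlikely to be biased simultaneously. The only significant case is therefore the one in which many differences lie in a subspace $V$ of dimension $O(p/n^{d-2})$. As $d\ge3$, there are only $2^{O(p)}$ choices for $V$. For $M=2^{-n/2}\|S\|_p$, the resulting inequality is
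\[
 M^p\le4+M^{3p/5}+(C\sqrt p)^{p/5}M^{4p/5},
\]
and it implies $M=O(\sqrt p)$.

\subsection{General sources and tails}

A linear map sends null matrices to null matrices. We cut the support of a source into pieces of geometrically decreasing size, and map each piece injectively into a space of comparable size. This transfers the moment bound.

\begin{proposition}[General source]\label{prop:source}
There are $C_1\ge1$ and $0<c_1\le1$ such that, for $X$ and $f$ as in Theorem~\ref{thm:sources},
\[
 \bigl\|\E_Xf(X)(-1)^{P(X)}\bigr\|_p\le C_1\sqrt p\,2^{-k/2}
 \qquad\text{for }1\le p\le p_k:=\max\{2,c_1k^{d-1}\}.
\]
\end{proposition}

The upper tail bounds follow by optimizing over $p$. For the lower bound in Theorem~\ref{thm:main}, we combine the Paley--Zygmund inequality with the event that $P$ ignores some variables.

\subsection{Proof organization}

Section~\ref{sec:moments} proves Proposition~\ref{prop:uniform} from three lemmas, which are established in Sections~\ref{sec:split} and~\ref{sec:derivatives}. Section~\ref{sec:sources} proves Proposition~\ref{prop:source}. Section~\ref{sec:main} deduces the theorems and corollaries. The appendices contain two facts about evaluation vectors and the construction of biased affine subspaces.

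\section{Subgaussian moments}\label{sec:moments}

\subsection{Covering null matrices by codes}

\begin{lemma}[Covering]\label{lem:cover}
Let $D\ge2$, $1\le b\le n$, and $0\le\theta<1/2$. There is a family $\cY$ of at most $2^{p\lceil n/b\rceil}$ codes in $\F^p$, each of dimension at most $(1/2+\theta)p$, such that at most
\[
 2^{(1/2-\theta)np+bp(\sigma_{D-1}(p)+1)}
\]
of the $D$-null $p\times n$ matrices are carried by no member of $\cY$.
\end{lemma}

\begin{proof}
Let $\cY$ consist of the codes $U_{D-1}(Z)^\perp$, where $Z$ ranges over the $p\times\lceil n/b\rceil$ matrices with $\rk_{D-1}(Z)\ge(1/2-\theta)p$. Divide the $n$ columns into $b$ blocks, each of size at most $\lceil n/b\rceil$. Padding a block with zero columns does not change $U_{D-1}$. By \eqref{eq:orth}, a null matrix that is not carried by any member of $\cY$ has $\rk_{D-1}<(1/2-\theta)p$ on every block.

To specify such a block with $m$ columns, first choose a set of row indices whose evaluation vectors form a basis. Next choose those rows, and finally choose each remaining row subject to lying in their span. By Lemma~\ref{lem:span}, the number of choices is at most
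\[
 2^p\cdot2^{(1/2-\theta)pm}\cdot2^{p\sigma_{D-1}(p)}.
\]
The product over the blocks is the stated bound.
\end{proof}

\subsection{Split codes and paired codes}

An \emph{information set} of a code $Y\subseteq\F^p$ is a set $I\subseteq[p]$ for which the restriction $Y\to\F^I$ is a bijection. It determines a matrix $G\in\F^{[p]\times I}$ such that $y_j=\sum_{i\in I}G_{ji}y_i$ for all $y\in Y$.

\begin{definition}[Split code]
A code $Y$ is $s$-split if it has an information set $I$, disjoint sets $A,B\subseteq I$, and a set $J\subseteq[p]\setminus I$, with $|A|=|B|=|J|=s$, such that the submatrices $G[J,A]$ and $G[J,B]$ are both invertible.
\end{definition}

\begin{lemma}[Dichotomy]\label{lem:dichotomy}
Let $s\ge1$, and let $Y\subseteq\F^p$ be a code of dimension $\rho$ that is not $s$-split. Then there are at least $(p-\rho-1)/2$ disjoint pairs $\{i_\alpha,j_\alpha\}\subseteq[p]$ such that the linear map $y\mapsto(y_{i_\alpha}+y_{j_\alpha})_\alpha$ has rank at most $3(s-1)$ on $Y$.
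\end{lemma}

\begin{proof}
Fix an information set $I$. Take $A,B,J$ as in the definition, with their common size as large as possible. This size may be zero, and is at most $s-1$. Let $G_j\in\F^I$ be the $j$th row of $G$, so that $G_i$ is a unit vector for $i\in I$. Let $R$ be the span of the rows indexed by $A\cup B\cup J$.

Consider $j\notin I\cup J$. By adding rows indexed by $J$ to $G_j$, we obtain a vector $G_j^A$ that vanishes on $A$, and likewise a vector $G_j^B$ that vanishes on $B$. Suppose that there are distinct $a,b\in I\setminus(A\cup B)$ such that $G_j^A$ is nonzero at $a$ and $G_j^B$ is nonzero at $b$. Adding $a,b,j$ to $A,B,J$, respectively, keeps both submatrices invertible. This contradicts maximality.

Hence one of $G_j^A,G_j^B$ has at most one nonzero entry outside $A\cup B$. Thus $G_j$ is congruent modulo $R$ to zero or to a unit vector. The same is clearly true for $j\in I\cup J$. The $p$ rows therefore fall into at most $\rho+1$ classes modulo $R$. Pair the indices within each class, leaving at most one unpaired. Every $G_{i_\alpha}+G_{j_\alpha}$ lies in $R$, and $\dim R\le3(s-1)$.
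\end{proof}

Split codes carry few null matrices. We prove this in Section~\ref{sec:split}.

\begin{lemma}[Split codes]\label{lem:split}
There are $0<\gamma\le1/800$ and $c_2>0$ with the following property. Let $n$ be large, $1\le p\le c_2n^{d-1}$, and $s=\lceil p/400\rceil$. Then every $s$-split code in $\F^p$ of dimension at most $(1/2+\gamma)p$ carries at most $3\cdot2^{(1/2-4\gamma)np}$ of the $d$-null $p\times n$ matrices.
\end{lemma}

For the other codes, we need two estimates that are proved in Section~\ref{sec:derivatives}.

\begin{lemma}[Independent directions]\label{lem:directions}
There is $c_3>0$ with the following property. Let $n$ be large and put $q=\lfloor c_3n^{d-2}\rfloor$. If $v_1,\dots,v_h$ are linearly independent, $h\le n/4$, and $1\le Q\le q$, then
\[
 \E\prod_{i=1}^h|a(v_i)|^Q\le2^{-hnQ/4}.
\]
\end{lemma}

\begin{lemma}[A subspace of directions]\label{lem:subspace}
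Let $n$ and $q$ be as in Lemma~\ref{lem:directions}. For a subspace $V\subseteq\F^n$, put $\Gamma_V=\sum_{v\in V}a(v)$. If $\dim V\le n/16$ and $2\le p\le nq/8$, then $\|\Gamma_V\|_{p/2}\le3$.
\end{lemma}

\subsection{Completion of the moment bound}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
Let $b=\lceil1/\gamma\rceil$. Choose $c_4>0$ so small that, for large $n$, every $p\le c_4n^{d-1}$ satisfies
\begin{equation}\label{eq:regime}
 p\le c_2n^{d-1},\qquad p\le nq/8,\qquad b(\sigma_{d-1}(p)+1)\le\gamma n.
\end{equation}
Assume first that $n$ is large and that $p\le c_4n^{d-1}$ is a positive multiple of $20$. Set
\[
 M=2^{-n/2}\|S\|_p,\qquad s=\lceil p/400\rceil,\qquad t=p/5,\qquad g=\lceil t/q\rceil.
\]
Then $M\ge1$, because $\|S\|_2=2^{n/2}$. Also $g\le n/40+1\le n/16$.

Call a $d$-null matrix \emph{folded} if it has $t/2$ disjoint pairs of rows whose differences all lie in one subspace of dimension $g-1$. Apply Lemma~\ref{lem:cover} with $D=d$ and $\theta=\gamma$. It gives a family $\cY$ with $|\cY|\le2^{2\gamma np}$. Every null matrix is counted in at least one of the next three steps.

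\paragraph{Step 1: uncovered matrices and split codes.}
By \eqref{eq:regime}, at most $2^{np/2}$ null matrices are carried by no member of $\cY$. By Lemma~\ref{lem:split}, the $s$-split members carry at most $3\cdot2^{(1/2-2\gamma)np}$ in total. Together these contribute at most $4\cdot2^{np/2}$.

\paragraph{Step 2: other codes, matrices that are not folded.}
Let $Y\in\cY$ not be $s$-split. Its dimension is at most $0.55p$, and $p\ge20$, so Lemma~\ref{lem:dichotomy} supplies at least $t$ pairs. Fix $t$ of them. A matrix carried by $Y$ determines differences $v_\alpha=x_{i_\alpha}+x_{j_\alpha}$ for $\alpha\in[t]$. Each column of the matrix of differences lies in a fixed space of dimension at most $3(s-1)\le3p/400$. The number of choices of $Y$ and $(v_1,\dots,v_t)$ is therefore at most
\begin{equation}\label{eq:choices}
 2^{2\gamma np+3np/400}\le2^{np/100}.
\end{equation}

If the matrix is not folded, any $t/2$ of the differences span a space of dimension at least $g$. We can thus remove $g$ linearly independent differences at a time, as long as at least $t/2$ remain. This gives $Q=\lceil t/(2g)\rceil$ disjoint groups of size $g$, each linearly independent. Note that $Q\le q$ and $Qg\ge t/2$. Since $|a(v)|\le1$, H\"older's inequality and Lemma~\ref{lem:directions} give
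\[
 \E\prod_{\alpha=1}^t|a(v_\alpha)|
 \le\prod_{\text{groups }H}\Bigl(\E\prod_{\alpha\in H}|a(v_\alpha)|^Q\Bigr)^{1/Q}
 \le2^{-Qgn/4}\le2^{-np/40}.
\]
Expanding as in \eqref{eq:moment}, the number of null matrices with these differences on these pairs is
\begin{align*}
 \E\Bigl[S^{p-2t}\prod_{\alpha=1}^t2^na(v_\alpha)\Bigr]
 &\le2^{nt}\,(\E S^p)^{3/5}\Bigl(\E\prod_{\alpha=1}^t|a(v_\alpha)|^{5/2}\Bigr)^{2/5}\\
 &\le2^{np/2}M^{3p/5}\,2^{-np/100}.
\end{align*}
By \eqref{eq:choices}, this step contributes at most $2^{np/2}M^{3p/5}$.

\paragraph{Step 3: folded matrices.}
We count these without reference to $\cY$. Since $d\ge3$ and $n$ is large, $n/q\le2/c_3$. With $A_0=2^{2/c_3}$, the number of subspaces $V$ of dimension $g-1$ is at most
\[
 2^{n(g-1)}\le2^{nt/q}\le A_0^{p/5}.
\]
The number of collections of $p/10$ disjoint pairs is at most
\[
 \frac{(p^2/2)^{p/10}}{(p/10)!}\le(5ep)^{p/10}.
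\]
Fix $V$ and the pairs. The number of null matrices whose differences on these pairs lie in $V$ is
\[
 \E\bigl[(2^n\Gamma_V)^{p/10}S^{4p/5}\bigr]
 \le2^{np/10}\|\Gamma_V\|_{p/2}^{p/10}\|S\|_p^{4p/5}
 \le3^{p/10}\,2^{np/2}M^{4p/5},
\]
by H\"older's inequality and Lemma~\ref{lem:subspace}.

\paragraph{Step 4: solve for the moment.}
Add the three contributions and divide \eqref{eq:moment} by $2^{np/2}$. This gives
\[
 M^p\le4+M^{3p/5}+\bigl(A_0\sqrt{15ep}\bigr)^{p/5}M^{4p/5}.
\]
As $M\ge1$, we have $M^{p/5}\le5+(A_0\sqrt{15ep})^{p/5}$. Hence $M\le2+A_0\sqrt{15ep}$.

For real $p\ge1$, round up to a multiple of $20$. This increases $p$ by a factor of at most $20$, so we may take $c_0=\min\{1,c_4/20\}$. The finitely many remaining values of $n$ are covered by $|S|\le2^n$ after increasing $C_0$.
\end{proof}

\section{Rank growth in split codes}\label{sec:split}

We now prove Lemma~\ref{lem:split}. The algebraic input is that $\nu_r(u+w)$ rarely lies in a small subspace, even after arbitrary corrections that depend on $u$ alone or on $w$ alone. Its proof is in Appendix~\ref{app:sum}.

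\begin{lemma}[Evaluation at a sum]\label{lem:sum}
Let $2\le r\le m$ and $\ell=\lfloor m/r\rfloor$. Let $W$ be a subspace of dimension at most $(\ell/2)^r$, and let $\varphi,\psi$ be arbitrary maps from $\F^m$ to the target space of $\nu_r$. For independent uniform $u,w\in\F^m$,
\[
 \Pp\{\nu_r(u+w)+\varphi(u)+\psi(w)\in W\}\le\bigl(r2^{-\ell/2}\bigr)^{1/2^r}.
\]
\end{lemma}

The span of the basis rows depends on $u$ and $w$, so we cannot take it as $W$. Instead, we make $T$ copies of each of the two groups of basis rows. The number of basis rows grows linearly in $T$, while the number of sums grows quadratically.

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Set
\[
 r=d-1,\quad m=\lfloor n/2\rfloor,\quad\ell=\lfloor m/r\rfloor,\quad
 T=48,\quad\kappa=\frac1{d\,2^{d+2}},\quad\gamma=\frac{\kappa}{8000T^2}.
\]
Let $\beta=(r2^{-\ell/2})^{1/2^r}$. Since $\log(1/\beta)=n/(4r2^r)-O(1)$ and $\kappa<1/(4r2^r)$, for large $n$ we have
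\begin{equation}\label{eq:beta}
 2^{T^2+4}\beta\le2^{-\kappa n}.
\end{equation}
Choose $c_2$ so that $T^2p\le(\ell/2)^r$ and $\sigma_r(p)\le n/8$ whenever $n$ is large and $p\le c_2n^{d-1}$.

Let $Y$ have dimension $\rho$, and let $I,A,B,J$ witness that it is $s$-split. Let $Z$ be a $p\times m$ matrix with independent uniform columns from $Y$. Its rows $z_i$, for $i\in I$, are independent and uniform in $\F^m$. Every row satisfies $z_j=\sum_{i\in I}G_{ji}z_i$. For $H\subseteq[p]$, write $\rk(H)$ for the rank of $\{\nu_r(z_i):i\in H\}$.

\paragraph{Step 1: the basis rows.}
Expose the rows indexed by $I$ in order. By Lemma~\ref{lem:span}, each fails to increase the rank with conditional probability at most $2^{\sigma_r(p)-m}\le2^{-n/3}$. A union bound over the set of failures, with $p\le400s$ and $n$ large, gives
\begin{equation}\label{eq:basis}
 \Pp\{\rk(I)<\rho-s/4\}\le2^{p-ns/12}\le2^{-ns/16}\le2^{-5\gamma np}.
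\end{equation}

\paragraph{Step 2: the rows indexed by $J$.}
Condition on the rows indexed by $I\setminus(A\cup B)$. For $j\in J$, write $z_j=u_j+w_j$, where
\[
 u_j=\sum_{i\in I\setminus B}G_{ji}z_i,\qquad w_j=\sum_{i\in B}G_{ji}z_i.
\]
The two submatrices are invertible. Hence $u=(u_j)_{j\in J}$ is a bijective function of the rows in $A$, and $w=(w_j)_{j\in J}$ is a bijective function of the rows in $B$. In particular, $u$ and $w$ are independent and uniform in $(\F^m)^J$, and together they determine $Z$.

Let $\mathcal E$ be the set of $(u,w)$ for which $\rk(I\cup J)-\rk(I)<s/2$, and let $\pi$ be its probability. Draw independent copies $u^1,\dots,u^T$ and $w^1,\dots,w^T$. Two applications of Jensen's inequality give
\begin{equation}\label{eq:replicas}
 \Pp\{(u^a,w^b)\in\mathcal E\text{ for all }a,b\in[T]\}\ge\pi^{T^2}.
\end{equation}
Across all copies there are at most $\rho+2Ts$ basis rows. On the event in \eqref{eq:replicas}, each pair $(a,b)$ adds less than $s/2$ to their rank. The $T^2s$ vectors $\nu_r(u_j^a+w_j^b)$ then span a space of dimension at most
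\begin{equation}\label{eq:lowrank}
 \rho+2Ts+\tfrac12T^2s\le496s+\tfrac12T^2s\le\tfrac34T^2s.
\end{equation}

We bound the probability of this rank deficit by exposing the indices $j\in J$ in order. Let $W$ be the span of the vectors $\nu_r(u_{j'}^a+w_{j'}^b)$ for earlier indices $j'$. Its dimension is at most $T^2p\le(\ell/2)^r$, and it is independent of the $2T$ vectors $u_j^a,w_j^b$. Call $j$ \emph{bad} if
\[
 \sum_{a,b}\zeta_{ab}\,\nu_r(u_j^a+w_j^b)\in W
 \qquad\text{for some nonzero }\zeta\in\F^{T\times T}.
\]
Fix $\zeta$ and an entry with $\zeta_{ab}=1$. After conditioning on everything except $u_j^a$ and $w_j^b$, the sum has the form $\nu_r(u_j^a+w_j^b)+\varphi(u_j^a)+\psi(w_j^b)$. By Lemma~\ref{lem:sum}, the index $j$ is bad with conditional probability at most $2^{T^2}\beta$.

An index that is not bad raises the rank by $T^2$. Thus \eqref{eq:lowrank} forces at least $s/4$ bad indices. By \eqref{eq:replicas} and \eqref{eq:beta},
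\[
 \pi^{T^2}\le2^s\bigl(2^{T^2}\beta\bigr)^{s/4}\le2^{-\kappa ns/4}.
\]
Since $s\ge p/400$, it follows that $\pi\le2^{-5\gamma np}$. This holds for every value of the conditioned rows. Together with \eqref{eq:basis}, it gives
\begin{equation}\label{eq:growth}
 \Pp\{\rk_r(Z)<\rho+s/4\}\le2\cdot2^{-5\gamma np}.
\end{equation}

\paragraph{Step 3: count the null matrices.}
Let $Z$ now denote the first $m$ columns of a $d$-null matrix carried by $Y$. The code carries $2^{\rho n}$ matrices altogether. By \eqref{eq:growth}, at most $2\cdot2^{(1/2-4\gamma)np}$ of them have $\rk_r(Z)<\rho+s/4$.

Otherwise, \eqref{eq:orth} confines each of the last $n-m$ columns to a space of dimension at most $p-\rho-s/4$. There are at most $2^{\rho m}$ choices for $Z$. Since $m\le n-m$, the logarithm of the number of these matrices is at most
\[
 \rho m+(n-m)\Bigl(p-\rho-\frac s4\Bigr)
 \le\frac{n+1}2\Bigl(1-\frac1{1600}\Bigr)p
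 \le\Bigl(\frac12-4\gamma\Bigr)np
\]
for large $n$. Adding the two cases proves the lemma.
\end{proof}

\section{Moments of derivatives}\label{sec:derivatives}

For derivatives, a rough moment bound is enough. It follows from the covering lemma alone, and in particular it applies to quadratics.

\begin{claim}\label{clm:rough}
There is $c>0$ such that, if $n$ is large and $R$ is uniform in $\RM(d-1,n)$, then $\|\bias(R)\|_Q\le2^{-n/3}$ for $1\le Q\le cn^{d-2}$.
\end{claim}

\begin{proof}
After rounding up and decreasing $c$, we may assume that $Q$ is even. Apply Lemma~\ref{lem:cover} with $D=d-1$, $\theta=0$, and $b=12$. If $c$ is small, then $12(\sigma_{d-2}(Q)+1)\le n/12$. Hence
\[
 N_{d-1}(n,Q)\le2^{Q\lceil n/12\rceil}\,2^{nQ/2}+2^{nQ/2+nQ/12}\le2^{2nQ/3}.
\]
Now use $\E\,\bias(R)^Q=2^{-nQ}N_{d-1}(n,Q)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:directions}]
The law of $P$ is invariant under invertible linear changes of variables. We may therefore take $v_1,\dots,v_h$ to be the first $h$ unit vectors. Write $x=(z,y)$ with $z\in\F^h$, and expand
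\[
 P(z,y)=\sum_{H\subseteq[h]}P_H(y)\prod_{j\in H}z_j.
\]
The $P_H$ are independent, and each $P_{\{i\}}$ is uniform in $\RM(d-1,n-h)$. Let $R_{i,z}(y)=P(z+v_i,y)+P(z,y)$. This polynomial is $P_{\{i\}}$ plus a combination of the $P_H$ with $|H|\ge2$. Consequently, for any fixed $z^1,\dots,z^h$, the polynomials $R_{1,z^1},\dots,R_{h,z^h}$ are independent and uniform in $\RM(d-1,n-h)$.

We have $a(v_i)=\E_z\bias(R_{i,z})$. Take $c_3=(3/4)^{d-2}c$, with $c$ from Claim~\ref{clm:rough}. Since $n-h\ge3n/4$, Jensen's inequality and the claim give
\[
 \E\prod_{i=1}^h|a(v_i)|^Q
 \le\E_{z^1,\dots,z^h}\prod_{i=1}^h\E|\bias(R_{i,z^i})|^Q
 \le2^{-h(n-h)Q/3}\le2^{-hnQ/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:subspace}]
Call $v\in V$ \emph{heavy} if $|a(v)|>2^{-n/16}$. Let $H$ be the dimension of the span of the heavy directions. There are at most $2^H$ of them, and $|V|\le2^{n/16}$, so
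\[
 |\Gamma_V|\le1+2^H.
\]
If $H\ge h$, then some $h$ linearly independent directions in $V$ are heavy. Lemma~\ref{lem:directions} with $Q=q$, Markov's inequality, and a union bound show that
\[
 \Pp\{H\ge h\}\le|V|^h\,2^{hnq/16}\,2^{-hnq/4}\le2^{-hnq/8}.
\]
As $p/2\le nq/16$, we obtain $\E2^{Hp/2}\le\sum_{h\ge0}2^{-hnq/16}\le2$. Therefore $\|\Gamma_V\|_{p/2}\le1+2^{2/p}\le3$.
\end{proof}

\section{General sources}\label{sec:sources}

\begin{proof}[Proof of Proposition~\ref{prop:source}]
The signs $(-1)^{P(x)}$ are orthonormal. The second moment is thus at most $\sum_x\Pp\{X=x\}^2\le2^{-k}$, which settles $p\le2$. Put $c_1=2^{-d}c_0$ and suppose that $2<p\le c_1k^{d-1}$. Choose an even integer $p'\in[p,2p]$. Then $p'\le c_0(k/2)^{d-1}$.

Suppose first that a linear map $\pi:\F^n\to\F^{m+1}$ is injective on a set $B$, where $m\ge k/2$. Composition with $\pi$ does not increase degree. So $\pi$ maps the $d$-null matrices with rows in $B$ injectively to $d$-null matrices with $m+1$ columns. Expanding the moment and using $|f|\le1$, we get
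\begin{equation}\label{eq:piece}
 \Bigl\|\sum_{x\in B}f(x)(-1)^{P(x)}\Bigr\|_{p'}
 \le N_d(m+1,p')^{1/p'}\le C_0\sqrt{p'}\,2^{(m+1)/2}.
\end{equation}

Every source of min-entropy at least $k$ is a convex combination of uniform distributions on sets of size $2^k$. By the triangle inequality, it suffices to treat one such set $A$.

In a set of at most $2^m$ points, a random linear map to $\F^{m+1}$ makes any given point collide with another with probability less than $1/2$. Some linear map is therefore injective on at least half of the set. Apply this observation for $m=k,k-1,\dots,\lfloor k/2\rfloor+1$, each time removing from $A$ a piece $B_m$ on which the map is injective. After stage $m$, at most $2^{m-1}$ points remain. At the end, at most $2^{k/2}$ remain, and we bound their contribution by their number. Summing \eqref{eq:piece} gives
\[
 \Bigl\|\sum_{x\in A}f(x)(-1)^{P(x)}\Bigr\|_p
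 \le C_0\sqrt{2p}\sum_{m\le k}2^{(m+1)/2}+2^{k/2}
 \le8C_0\sqrt p\,2^{k/2}.
\]
Divide by $2^k$ and take $C_1=8C_0$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

\subsection{The tail bounds}

\begin{proof}[Proof of Theorem~\ref{thm:sources}]
Let $\tau$ be the probability in the theorem, and put $u=K^2/(eC_1)^2$. By Proposition~\ref{prop:source} and Markov's inequality,
\[
 \tau\le\Bigl(\frac{p}{e^2u}\Bigr)^{p/2}\qquad(1\le p\le p_k).
\]
Note that $\Lambda_d(k,K)\le K^2=O(u)$. If $u<1$, then $\Lambda_d(k,K)=O(1)$, and the second moment gives $\tau\le K^{-2}\le1/4$. If $1\le u\le p_k$, take $p=u$ to get $\tau\le e^{-u}$. If $u>p_k$, take $p=p_k$ to get
\[
 \tau\le\exp\Bigl(-\frac{p_k}2\ln\frac{e^2u}{p_k}\Bigr).
\]
Since $c_1k^{d-1}\le p_k\le2k^{d-1}$, this last bound is also $e^{-\Omega(\Lambda_d(k,K))}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Theorem~\ref{thm:sources} with $X$ uniform and $f=1$. For bounded $n$, the event $P=0$ gives the lower bound. Assume that $n$ is large, and put $\alpha=\sqrt{c_0}/10$.

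\paragraph{The Gaussian range.}
Let $1\le K\le\alpha n^{(d-1)/2}$, and choose an even $p\in[44K^2,46K^2]$. Then $2p\le c_0n^{d-1}$. Counting the matrices that consist of $p/2$ distinct rows, each used twice, gives
\[
 \E S^p\ge(p-1)!!\,(2^{n-1})^{p/2}\ge(p2^n/11)^{p/2}.
\]
Proposition~\ref{prop:uniform} gives $\E S^{2p}\le(2C_0^2p2^n)^p$. By the Paley--Zygmund inequality,
\begin{equation}\label{eq:lower}
 \Pp\{|S|\ge K2^{n/2}\}\ge\Pp\{S^p\ge2^{-p}\E S^p\}
 \ge\tfrac12(22C_0^2)^{-p}=e^{-O(K^2)}.
\end{equation}
In this range $K^2\le2\Lambda_d(n,K)$, so this is the required bound.

\paragraph{Larger deviations.}
Let $K>\alpha n^{(d-1)/2}$. Set $K_0=\alpha(n/2)^{(d-1)/2}$ and $h=\lceil2\log(K/K_0)\rceil\ge1$. Then $hn^{d-1}=O(\Lambda_d(n,K))$.

Suppose that $h\le n/2$. At most $hn^{d-1}$ monomials involve the last $h$ variables, so $P$ ignores those variables with probability at least $2^{-hn^{d-1}}$. Given this event, $P$ is uniform in $\RM(d,n-h)$. By \eqref{eq:lower}, with conditional probability $e^{-O(n^{d-1})}$ we have
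\[
 |\bias(P)|\ge K_02^{-(n-h)/2}\ge K2^{-n/2}.
\]
If $h>n/2$, use the event $P=0$, which has probability $2^{-O(n^d)}$. In both cases the tail is at least $e^{-O(hn^{d-1})}$.
\end{proof}

\subsection{The applications}

\begin{proof}[Proof of Corollary~\ref{cor:family}]
Fix one source $X$, and let $\Delta$ be the statistical distance in question. Cauchy--Schwarz and Parseval's identity give
\[
 \Delta^2\le\sum_{0\ne\xi\in\F^m}\Bigl(\E_X(-1)^{\sum_i\xi_iP_i(X)}\Bigr)^2.
\]
Each $\sum_i\xi_iP_i$ is uniform in $\RM(d,n)$. Take $p=\min\{2L,p_k\}\ge2$. The triangle inequality in $L_{p/2}$ and Proposition~\ref{prop:source} yield $\|\Delta\|_p\le C_1\sqrt p\,2^{(m-k)/2}$. The probability that $\Delta$ exceeds $e^{L/p}$ times this bound is at most $e^{-L}\le\delta/M$. Finally, $p\le2\min\{L,k^{d-1}\}$ and $L/p\le1/2+L/(c_1k^{d-1})$. A union bound finishes the proof.
\end{proof}

The lower bounds in the other two corollaries use the following lemma, proved in Appendix~\ref{app:affine}.

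\begin{lemma}[A biased affine subspace]\label{lem:affine}
Let $1\le k\le n/2$ and $h=\min\{k,\lfloor n/(3dk^{d-2})\rfloor\}$. Every $P\in\RM(d,n)$ satisfies $\varepsilon_k(P)\ge2^{-(k+1-h)/2}$.
\end{lemma}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
There are at most $2^{(k+1)n}$ affine subspaces of dimension $k$. Apply Corollary~\ref{cor:family} with $m=1$ and $\delta=2^{-n}$, so that $L=O(kn)$. This gives the upper bound. The lower bound is Lemma~\ref{lem:affine}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:magic}]
Up to a global phase, the stabilizer states are exactly the states
\[
 2^{-k/2}\sum_{x\in A}\mathrm i^{\lambda(x)}(-1)^{Q(x)}|x\rangle,
\]
where $A$ is an affine subspace of dimension $k$, and, in affine coordinates on $A$, the function $\lambda:A\to\{0,1\}$ is $\F$-linear and $Q$ has degree at most two~\cite{DD}. For each $k\ge1$ there are at most $2^{5kn}$ of them. The squared overlap of such a state with $|\psi_P\rangle$ is
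\[
 2^{k-n}\bigl|\E_{x\in A}f(x)(-1)^{P(x)}\bigr|^2
\]
for a function $f$ of modulus one.

If $k\le n^{1/(d-1)}$, the trivial bound $2^{k-n}$ suffices. For larger $k$, Proposition~\ref{prop:source} and Markov's inequality show that, except with probability $2^{-7kn}$, the squared overlap is at most
\[
 C_1^2p_k\,2^{14kn/p_k}\,2^{-n}=2^{-n+O(\log n+n/k^{d-2})}\le2^{-n+O(n^{1/(d-1)})}.
\]
The total failure probability is at most $\sum_{k\ge1}2^{-2kn}\le2^{-n}$.

For the lower bound, apply Lemma~\ref{lem:affine} with $k=\lfloor(n/(3d))^{1/(d-1)}\rfloor$, for which $h=k$. The uniform superposition over the resulting affine subspace has squared overlap at least $2^{k-n-1}$ with $|\psi_P\rangle$.
\end{proof}

\appendix

\section{Points in a span}\label{app:span}

\begin{proof}[Proof of Lemma~\ref{lem:span}]
Let $B=\{x:\nu_r(x)\in W\}$, which we may assume is nonempty, and let $s=\lfloor\log|B|\rfloor$. It suffices to show that $s\le r(2p)^{1/r}$. We may assume that $s\ge r$.

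Choose $2^s$ points of $B$. Under a random linear map to $\F^s$, the expected number of ordered pairs of these points with equal images is at most $2^{s+1}$. By Cauchy--Schwarz, some linear map sends them onto a set $B'$ with $|B'|\ge2^{s-1}$. Linear maps do not increase degree, so $\nu_r(B')$ has rank at most $p$.

The evaluation vectors of the points in a Hamming ball of radius $r$ are linearly independent. Indeed, for the ball around zero their matrix is triangular, and translations preserve the space of polynomials of degree at most $r$. By averaging, some such ball has at least half of its points in $B'$. Thus $p\ge\frac12\binom sr\ge\frac12(s/r)^r$.
\end{proof}

\section{Evaluation at a sum}\label{app:sum}

\begin{claim}\label{clm:tensor}
Let $r\ge1$, and let $W\subseteq(\F^\ell)^{\otimes r}$ be a subspace of dimension at most $(\ell/2)^r$. For independent uniform $v_1,\dots,v_r\in\F^\ell$,
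\[
 \Pp\{v_1\otimes\dots\otimes v_r\in W\}\le r2^{-\ell/2}.
\]
\end{claim}

\begin{proof}
The case $r=1$ is immediate. For $r>1$, put $W_v=\{\tau:v\otimes\tau\in W\}$. Call $v\ne0$ exceptional if $\dim W_v>(\ell/2)^{r-1}$. For linearly independent vectors $v$, the spaces $v\otimes W_v$ form a direct sum inside $W$. The exceptional vectors therefore span a space of dimension less than $\ell/2$, and $v_1$ lies in that span with probability at most $2^{-\ell/2}$. For every other value of $v_1$, apply the induction hypothesis to $W_{v_1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Choose $r$ disjoint groups of $\ell$ coordinates, and let $v_i$ be uniform among the vectors supported on the $i$th group. With independent uniform $u_0,w_0\in\F^m$, we may write
\[
 u=u_0+\sum_{i\ne2}v_i,\qquad w=w_0+v_2.
\]
Fix $u_0,w_0$, and let $\pi$ be the conditional probability of the event in the lemma. Take an independent copy $v_i'$ of each $v_i$. Applying Cauchy--Schwarz once for each $i$ shows that, with probability at least $\pi^{2^r}$, the event holds for all $2^r$ ways of choosing between $v_i$ and $v_i'$.

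In that case, add the $2^r$ resulting elements of $W$. The terms $\varphi(u)$ cancel because $u$ does not involve $v_2$. The terms $\psi(w)$ cancel because $w$ does not involve $v_1$. Project the sum onto the monomials that use exactly one variable from each group. The projection is
\[
 (v_1+v_1')\otimes\dots\otimes(v_r+v_r'),
\]
and it lies in the projection of $W$. Claim~\ref{clm:tensor} now gives $\pi^{2^r}\le r2^{-\ell/2}$. Average over $u_0$ and $w_0$.
\end{proof}

\section{Biased affine subspaces}\label{app:affine}

We use the Chevalley--Warning theorem in the following form. If polynomials over $\F$ all vanish at zero, and the sum of their degrees is less than the number of variables, then they have a nonzero common zero.

\begin{proof}[Proof of Lemma~\ref{lem:affine}]
We construct linearly independent $w_1,\dots,w_{k+1}$ such that
\[
 R(t_1,\dots,t_{k+1})=P\Bigl(\sum_it_iw_i\Bigr)
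\]
does not depend on $t_1,\dots,t_h$. Suppose that $w_1,\dots,w_{j-1}$ have been chosen. For $H\subseteq[j-1]$, the coefficient of $t_j\prod_{i\in H}t_i$ in the multilinear form of $R$ is
\[
 \sum_{H'\subseteq H}\Bigl[P\Bigl(w_j+\sum_{i\in H'}w_i\Bigr)+P\Bigl(\sum_{i\in H'}w_i\Bigr)\Bigr].
\]
This is a polynomial in $w_j$ of degree at most $d$ that vanishes at zero. We need it to vanish whenever $|H|\le d-1$ and $H\cup\{j\}$ meets $[h]$. There are at most $h^{d-1}\le hk^{d-2}$ such sets if $j\le h$, and at most $hk^{d-2}$ if $j>h$. The degrees thus sum to at most $n/3$. Restrict $w_j$ to a complement of the span of the earlier vectors. This complement has dimension at least $n-k\ge n/2$, so Chevalley--Warning supplies a nonzero solution.

The function $(-1)^R$ depends on at most $k+1-h$ variables. By Parseval's identity, it has a Fourier coefficient of absolute value at least $2^{-(k+1-h)/2}$. Every Fourier coefficient is half the sum or half the difference of the biases on two parallel affine hyperplanes of $\F^{k+1}$. On one of these hyperplanes, $R$ has absolute bias at least $2^{-(k+1-h)/2}$. Its image in $\F^n$ is the required affine subspace.
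\end{proof}

\end{document}
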